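# On Snevily's Conjecture for Cyclic Groups of Even Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be $k$-element subsets of an abelian group in which every finite subgroup is cyclic. We prove that the elements of $A$ can be paired with those of $B$ so that the $k$ sums are distinct, unless $k$ is even and both sets are cosets of the subgroup of order $k$. This settles Snevily's 1999 conjecture on cyclic groups of even order, which Müyesser and Pokrovskiy had proved for sufficiently large $k$. The proof uses identities between determinants and permanents of roots of unity, reduced modulo a prime above 2.

## 1. Introduction

Let $A$ and $B$ be $k$-subsets of an abelian group. A *transversal* of $(A,B)$ is a pair of numberings $a_1,\dots,a_k$ of $A$ and $b_1,\dots,b_k$ of $B$ for which the sums $a_i+b_i$ are distinct. Snevily [Sn] conjectured that a transversal always exists in a group of odd order. For even order he made a second conjecture.

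**Snevily's Even-Order Conjecture.** *Two $k$-subsets of a cyclic group of even order have a transversal unless they are cosets of the same subgroup of even order.*

The odd-order conjecture was proved by Alon [Al] for groups of prime order, by Dasgupta, Károlyi, Serra and Szegedy [DKSS] for cyclic groups, and by Arsovski [Ar] in general. Sun [Su] extended the theorem of [DKSS] to groups whose finite subgroups are cyclic, under conditions on the orders of the elements of $B$. A related conjecture of [DKSS] on sequences was recently proved by Hao and Ning [HN].

The closest earlier result on the even-order conjecture is due to Müyesser and Pokrovskiy [MP, Theorem 1.4]. Using absorption, they classified the pairs without a transversal in all abelian groups when $k$ exceeds an unspecified absolute constant. We prove the conjecture for every $k$.

**Theorem 1.1.** *Let $G$ be an abelian group in which every finite subgroup is cyclic, and let $A,B\subseteq G$ with $|A|=|B|=k\ge1$. Then $(A,B)$ has no transversal if and only if $k$ is even and $A$ and $B$ are cosets of a subgroup of order $k$.*

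*Remark* 1.1. The proof is algebraic and does not use [MP]. It makes no assumption on the orders of the elements.

*Example* 1.1. (i) Let $A=B$ be a cyclic group of even order. Its elements add up to its involution $\iota$. Adding the sums in a transversal would give $\iota+\iota=\iota$, which is false. After translation, this is the "if" part of Theorem 1.1.

(ii) The hypothesis on $G$ is needed (cf. [MP, Section 1.1.1]). Take $G=(\mathbb Z/2\mathbb Z)^3$ and $A=B=G\setminus\{0,g\}$ with $g\ne0$. The six sums in a transversal would add up to $0$. The two remaining elements of $G$ would then also add up to $0$, which is impossible.

As in [DKSS] and [Su], we replace $G$ by the multiplicative group of complex roots of unity. Write $\mu_n$ for the group of $n$th roots of unity, and $e_i,h_i,s_\lambda$ for the elementary, complete and Schur symmetric polynomials. For a $k$-set $A$ of roots of unity, its *period* is
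$$\gamma(A)=|\{\zeta:\zeta A=A\}|=\gcd\{1\le i\le k: e_i(A)\ne0\}.$$
Let $o(A)$ be the number of cosets of $\bigcup_j\mu_{2^j}$ that contain an odd number of elements of $A$.

Theorem 1.1 will follow from the next two theorems.

**Theorem 1.2.** *Let $k\ge3$, and let $A,B$ be $k$-sets of roots of unity with no transversal. Put $\gamma=\gamma(A)$.*

(i) *If $0<i<k$ and $|k-2i|\le o(B)$, then $e_i(A)=0$. In particular $e_{\lfloor k/2\rfloor}(A)=0$.*

(ii) *Either $k/\gamma$ is odd and $e_{(k-\gamma)/2}(A)\ne0$, or $(k,\gamma)$ is $(8,2)$ or $(12,3)$.*

**Theorem 1.3.** *Two $k$-sets $A,B$ of roots of unity have a transversal in each of the following cases:*

(i) *$k\equiv2\pmod 4$, $k>2$ and $\gcd(\gamma(A),\gamma(B))=2$;*

(ii) *$k=8$, $\gamma(A)=2$ and $\gamma(B)$ is even;*

(iii) *$k=12$, $\gamma(A)=4$ and $\gamma(B)=3$.*

Our starting point is the method of [Su, Section 2]. There the polynomial $\prod_{i<j}(b_jx_j-b_ix_i)$ is expanded as a determinant and paired with a second determinant, which produces a permanent in the $b_i$. The use of characteristic 2 to turn that permanent into a determinant comes from [DKSS].

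In even order the permanent can vanish. We therefore give the variables different monomial weights. This replaces the permanent by sums of products of two or three smaller permanents, with coefficients that are Schur functions of $A$. Section 2 provides nonvanishing results for such sums, and Section 3 proves the three theorems.

## 2. Auxiliary Results

Put $[n]=\{0,\dots,n-1\}$. For a list $Y$ of variables and an equally long list $X$ of integers, let
$$D_X(Y)=\det(y^x)_{y\in Y,\,x\in X},\qquad \Delta(Y)=D_{[|Y|]}(Y).$$
We use the Jacobi–Trudi and Pieri formulas freely [M, Chapter I]. Every exponent vector $\theta$ of $s_\lambda$ lies in the convex hull of the permutations of $\lambda$. Hence, if $\lambda$ is written in increasing order and $\beta$ is increasing, then
$$\|\theta\|\le\|\lambda\|\quad\text{and}\quad\beta\cdot\theta\le\beta\cdot\lambda,\tag{2.1}$$
where the norm is Euclidean. The second inequality is strict if $\beta$ is strictly increasing and $\theta\ne\lambda$.

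Let $\mathbb F$ be an algebraically closed field of characteristic 2. Divide $y=(y_1,\dots,y_k)$ into blocks, and let $\mathcal R$ be the ring of Laurent polynomials over $\mathbb F$ that are symmetric in each block. For $P\in\mathcal R$ define
$$\langle P\rangle=\frac1{\Delta(y)}\sum P\prod_Y\Delta(Y)^2.$$
Here $Y$ runs over the blocks, and the sum is over all distributions of the variables into blocks of the prescribed sizes. (This is the usual push-forward from a partial flag variety, applied to $P\prod\Delta(Y)$.)

Write $P\prod\Delta(Y)^2=\sum_Zc_Z\prod D_{Z_Y}(Y)$. Laplace expansion gives $\langle P\rangle=\sum_Z c_ZD_Z(y)/\Delta(y)$, where $Z$ is the concatenation of the $Z_Y$. So $\langle P\rangle$ is a symmetric Laurent polynomial. Say that a homogeneous polynomial $P$ has *top degree* if $\deg(P\prod\Delta(Y)^2)=\binom k2$. In that case
$$\langle P\rangle=\sum_{(Z_Y)\text{ a partition of }[k]}c_Z.\tag{2.2}$$
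Note also that $D_X^2=D_{2X}$ in characteristic 2.

Fix $b\in(\mathbb F^*)^k$, and let $o(b)$ be the number of values that have odd multiplicity in $b$. Call $R\in\mathcal R$ *null* if $\langle RM\rangle(b)=0$ for all $M\in\mathcal R$. The null elements form an ideal. In particular, powers of the units $\prod_{y\in Y}y$ may be discarded from a null element.

**Theorem 2.1.** *For every $b$, none of the following elements $R$ is null.*

(i) *$R=1$, for two blocks $S,T$ whose sizes differ by at most $o(b)$.*

(ii) *$R=1$, for three blocks of size at most $k/2$.*

(iii) *$R=h_{l+1}(S)e_{\tau-l}(T)$, for nonempty blocks $S,T,U$ with $|S|=\lceil k/2\rceil$, $|T|=\tau$ and $1\le l\le\tau$.*

(iv) *$R=\sum s_{(d+1,\,l_1+1)}(S)e_{l_2}(T)$, for blocks with $|S|=2d$ and $|T|=|U|=d\ge4$. The sum is over the one or two pairs $(l_1,l_2)$ with $l_1+l_2=d$ and $|l_1-l_2|\le1$.*

*Proof.* (i) Since $o(b)\equiv k\pmod2$, we can split the distinct values in $b$ into sets $C,C'$ so that $C$ has $|S|-|T|$ more values of odd multiplicity than $C'$. Put
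$$M=\prod_{\beta\in C}\prod_{y\in T}(y-\beta)\prod_{\beta\in C'}\prod_{y\in S}(y-\beta).$$
Substitute $y_i=b_i+\varepsilon x_i$, with indeterminates $\varepsilon$ and $x_i$, in
$$\langle M\rangle=\sum\frac{M\Delta(S)\Delta(T)}{\prod_{y\in S,\,y'\in T}(y-y')}.$$

Suppose that $s$ of the variables with $b_i=\beta$ lie in $S$ and $t$ lie in $T$. If $\beta\in C$, they contribute
$$\binom s2+\binom t2-st+t=\binom{s-t}2\ge0$$
to the order in $\varepsilon$. If $\beta\in C'$, they contribute $\binom{t-s}2$.

At $\varepsilon=0$ the surviving terms therefore have $s-t\in\{0,1\}$ on $C$ and $t-s\in\{0,1\}$ on $C'$. These conditions determine every pair $(s,t)$ and give the required block sizes. Thus $\langle M\rangle(b)$ is a nonzero constant times one bracket for each $\beta$. For $\beta\in C$ the bracket is $\langle\prod_{x\in T}x\rangle$ in $s+t$ variables. It equals 1 by (2.2), since $\{0,2,\dots,2s-2\}$ and $\{1,3,\dots,2t-1\}$ partition $[s+t]$. The case $\beta\in C'$ is symmetric.

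(ii) The size condition allows us to partition $[k]$ into sets $Z_Y$ with $|Z_Y|=|Y|$, none containing two consecutive integers. Then $\lambda_Y=Z_Y-(0,2,4,\dots)$ is nonnegative and increasing. By (2.1), $s_{\lambda_Y}\Delta(Y)^2$ equals $D_{Z_Y}$ plus terms $D_X$ with $\|X\|<\|Z_Y\|$. All partitions of $[k]$ have the same sum of squares, so $\langle\prod s_{\lambda_Y}(Y)\rangle=1$.

For (iii) and (iv) we choose $M$ independent of $S$, with $RM$ of top degree. The bracket is linear over symmetric polynomials and vanishes on polynomials below top degree. Since $h_n(S)=\sum_i h_i(y)e_{n-i}(T\cup U)$, we may replace $h_n(S)$ by $e_n(T\cup U)$. The block $S$ then takes exactly the even exponents in (2.2). It remains to add the coefficients of those $D_Z(T)D_{Z'}(U)$ for which $Z,Z'$ partition the odd integers in $[k]$.

(iii) Put $j=|U|$ and
$$P=M\,e_{\tau-l}(T)\sum_ie_i(U)e_{l+1-i}(T).$$
Only the monomials of $P$ in which every variable of $T\cup U$ has odd exponent contribute. Write their sum as $e_\tau(T)e_j(U)N^2$, as one does for the Cartier operator. Our $M$ will have coefficients in $\mathbb F_2$. Then $\langle P\rangle$ is the sum of the coefficients of $D_Z(T)D_{Z'}(U)$ in $N\Delta(T)\Delta(U)$, taken over the partitions $Z\sqcup Z'=[\tau+j]$.

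Call the corresponding Schur polynomials $s_\lambda(T),s_\kappa(U)$ *complementary*. Every $\lambda$ with at most $\tau$ rows and $j$ columns has exactly one complementary $\kappa$. There are three cases.

- If $l=\tau$, take $M=(e_1e_js_\kappa^2)(U)$ with $\kappa=(\tau^{j-1},\tau-1)$. Only $i=1$ contributes, and $N=(e_1s_\kappa)(U)$. This contains $s_{(\tau^j)}(U)$ once.
- If $l<\tau$ and $j=1$, take $M=(e_\tau e_{\tau-l}e_l)(T)$. Only $i=1$ contributes, and $N=(e_{\tau-l}e_l)(T)$. This contains $s_{(1^\tau)}(T)$ once.
- If $l<\tau$ and $j\ge2$, let $\lambda$ have columns of lengths $\tau-l$ and $l+1$, and let $\kappa$ be complementary to $\lambda$. Take $M=(e_\tau e_{\tau-l}e_{l+1})(T)\,(e_js_\kappa^2)(U)$. Only $i=0$ contributes, and $N=(e_{\tau-l}e_{l+1})(T)s_\kappa(U)$. This contains $s_\lambda(T)s_\kappa(U)$ once.

In every case $\langle RM\rangle=1$.

(iv) Put $m=\lfloor d/2\rfloor\ge2$. Name the variables of $T\cup U$ as $z_0,\dots,z_{2d-1}$, with the even indices in $T$. For $x\in[2d]$ set
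$$\alpha_x=\lfloor x/2\rfloor+\mathbf 1_{x\text{ even},\ x\ge2d-2m},\qquad \lambda_x=\mathbf 1_{x\ge d-1}+\mathbf 1_{x\ge d+m-1}.$$
Let $Z=(1,3,\dots,4d-1)$, $\beta=Z-\lambda$ and $\eta=\beta-\alpha$. The vector $\beta$ is strictly increasing. Also $\eta_0=1$, $\eta_1=3$ and $\eta_{x+2}-\eta_x\ge4-1-2>0$. Take
$$M=\frac{D_{(\eta_0,\eta_2,\dots)}(T)\,D_{(\eta_1,\eta_3,\dots)}(U)}{\Delta(T)\Delta(U)}.$$
After the replacement above, $\langle RM\rangle$ is the sum of the coefficients in $z^\eta R\,\Delta(T)\Delta(U)$ whose exponent vectors are permutations of $Z$.

In the term with $l_2=m$, the Schur polynomial of $S$ becomes $s_\lambda(T\cup U)$. The exponent vectors arising from this term are $\eta+\alpha'+\theta$, where $\alpha'$ is a rearrangement of $\alpha$ within the blocks and $\theta$ is an exponent vector of $s_\lambda$. We have $\|\eta+\alpha'\|\le\|\beta\|$, with equality only for $\alpha'=\alpha$. Sorting $\theta$ within the blocks and applying (2.1) gives $(\eta+\alpha')\cdot\theta\le\beta\cdot\lambda$. Hence
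$$\|\eta+\alpha'+\theta\|\le\|Z\|,$$
with equality only for $(\alpha',\theta)=(\alpha,\lambda)$. So this term contributes 1.

If $d$ is odd there is a second term. For it, $\alpha_{d-1}$ increases by 1 and $\lambda_{d+m-1}$ decreases by 1, while $\eta+\alpha$ remains increasing. The same argument bounds the squared norms by $\|Z\|^2-4m+2$. So the second term contributes 0. ∎

**Theorem 2.2.** *Suppose that there are two blocks of size $r$ and that $b=(c,c)$ with $c\in(\mathbb F^*)^r$. Let $R$ be null, and put $\rho(z)=R(z,z)$ and $\partial_i=\partial/\partial z_i$.*

(i) *For every symmetric polynomial $M(z)$ we have $\partial_1\cdots\partial_r(\rho M)(c)=0$.*

(ii) *We have $\rho(c)=0$. If $c_i$ has odd multiplicity in $c$, then $\partial_i\rho(c)=0$. If $c_j\ne c_i$ also has odd multiplicity, then $\partial_i\partial_j\rho(c)=0$.*

*Proof.* (i) It suffices to show that $\langle P\rangle(z,z)=\partial_1\cdots\partial_r\big(P(z,z)\big)$ for all $P\in\mathcal R$. Write $y=(z,z')$, and group the terms of $\langle P\rangle$ into orbits under the swaps $z_i\leftrightarrow z_i'$.

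Consider a term, and let $I$ be the set of $i$ for which $z_i$ and $z_i'$ lie in different blocks. The term has the form $Q/\prod_{i\in I}(z_i-z_i')$, with $Q$ regular at the generic point of the diagonal $z'=z$. Its orbit sum is an iterated divided difference of $Q$. In characteristic 2 this restricts on the diagonal to $(\prod_{i\in I}\partial_i)\big(Q(z,z)\big)$. If $|I|<r$, then $Q(z,z)=0$ because of the factor $\Delta(S)\Delta(T)$. There is one orbit with $|I|=r$, and for it $Q(z,z)=P(z,z)$.

(ii) Give each distinct value $\beta$ in $c$ an arbitrary scalar $t_\beta$. Choose a polynomial $g$ with $g(\beta)=t_\beta$ and $g'(\beta)=1$ for all such $\beta$. Part (i) with $M=\prod g(z_i)$ gives
$$\sum_{J\subseteq\{1,\dots,r\}}\Big(\prod_{j\in J}\partial_j\Big)\rho(c)\prod_{j\in J}t_{c_j}=0.$$
Now take the coefficients of $1$, $t_{c_i}$ and $t_{c_i}t_{c_j}$, and use the symmetry of $\rho$. ∎

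Three small sizes need a calculation in characteristic zero. Write $V(Y)$ for the permanent of $(y^x)_{y\in Y,\,x\in[|Y|]}$.

**Lemma 2.1.** *Let $r\in\{2,4,6\}$. Every set of $2r$ complex numbers has a partition $S\sqcup T$ with $|S|=r+1$ and $V(S)V(T)\ne0$.*

*Proof.* For $I=\{i_1<\dots<i_n\}$ and an $n$-set $J$, define
$$W(I,J)=\sum_{\sigma:I\to J\text{ bijective}}\xi_{i_1+\sigma(i_1)}\wedge\dots\wedge\xi_{i_n+\sigma(i_n)}$$
in the exterior algebra on $\xi_0,\xi_1,\dots$. Let $I_n=\{0,2,3,\dots,n\}$, so that $I_1=\{0\}$. Let $I^+$ denote $I$ with its largest element increased by 1. Put
$$P_n=W([n],[n]),\qquad P_n'=W([n]^+,[n]),\qquad P_n''=W([n],[n]^+).$$
Define $Q_n,Q_n',Q_n''$ in the same way with $I_n$ in place of $[n]$ in the first argument, except that $Q_1'=0$.

For forms $F,F'$ of total degree $N$, let $(F,F')=\sum_{Z\subseteq[N]}F_ZF'_{[N]\setminus Z}$. Here $F_Z$ is the coefficient of the increasing wedge indexed by $Z$. Set
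$$\alpha_m=(P_{m+1},Q_{m-1}),\quad u_m'=(P_m',Q_m),\quad u_m''=(P_m'',Q_m),$$
$$\beta_m=(P_m,Q_{m+1}),\quad v_m'=(P_{m+1},Q_m'),\quad v_m''=(P_{m+1},Q_m'').$$

Multiply $V(S)V(T)$ by the monomial with exponents $[r+1]$ on $S$ and $I_{r-1}$ on $T$. The product has degree $\binom{2r}2$. Its antisymmetrization is $\pm\alpha_r\Delta(S\cup T)$, because the sign of a shuffle depends only on the sum of $Z$, which is fixed. So it suffices to prove that $\alpha_r\ne0$.

We have $\beta_1=u_1'=u_1''=v_1''=1$ and $v_1'=0$. For $m\ge2$,
$$\alpha_m=-u'_{m-1}-u''_{m-1},\quad u_m'=\beta_{m-1}+u''_{m-1},\quad u_m''=\beta_{m-1}-u'_{m-1},$$
$$\beta_m=-v'_{m-1}-v''_{m-1},\quad v_m'=\alpha_m+v''_{m-1},\quad v_m''=\alpha_m-v'_{m-1}.$$
These follow by removing the pairs $(i,\sigma(i))$ that supply the largest indices.

- In $\alpha_m$, the indices $2m-1,2m-2$ must come from $P_{m+1}$. The pairs are $(m,m-1),(m-2,m)$ or $(m-1,m),(m,m-2)$. They leave $-P'_{m-1}$ or $-P''_{m-1}$.
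- In $u_m'$, the index $2m-1$ either comes from $P_m'$, leaving $\beta_{m-1}$, or comes from $Q_m$. In the latter case $2m-2$ comes from the pair $(m,m-2)$ of $P_m'$, leaving $u''_{m-1}$. For $u_m''$ the corresponding pair is $(m-2,m)$, leaving $-u'_{m-1}$.
- The second line follows in the same way with the factors interchanged and first coordinates increased by 1. The pair $(m-1,m)$ is unavailable in $Q$ when $m=2$, which accounts for the convention $Q_1'=0$.

The recurrences give the following values.

| $m$ | $\alpha_m$ | $\beta_m$ | $u_m'$ | $u_m''$ | $v_m'$ | $v_m''$ |
|---|---|---|---|---|---|---|
| 2 | −2 | −1 | 2 | 0 | −1 | −2 |
| 3 | −2 | 3 | −1 | −3 | −4 | −1 |
| 4 | 4 | 5 | 0 | 4 | 3 | 8 |
| 5 | −4 | −11 | 9 | 5 | 4 | −7 |

Thus $\alpha_2=-2$, $\alpha_4=4$ and $\alpha_6=-14$. ∎

The next lemma follows the familiar pattern of lifting complete mappings from a quotient (cf. [HP]). We write $A^p=\{a^p:a\in A\}$.

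**Lemma 2.2.** *Let $A,B$ be $k$-sets of roots of unity, and let $p$ be a prime dividing both periods. If $p=2$, assume also that $4\mid\gamma(A)$. If $(A^p,B^p)$ has a transversal, then so does $(A,B)$.*

*Proof.* Regard the given transversal as a set $\mathcal T$ of pairs. If $p$ is odd, replace each $(a^p,b^p)\in\mathcal T$ by the pairs $(\zeta a,\zeta b)$ with $\zeta\in\mu_p$.

Let $p=2$. Since $A^2=-A^2$, the set $\mathcal T'=\{(-x,y):(x,y)\in\mathcal T\}$ is a second transversal. Fix square roots, and introduce signs $\epsilon_x$ for $x\in A^2$ and $\delta_y$ for $y\in B^2$. Lift $(x,y)\in\mathcal T$ to $(\epsilon_x\sqrt x,\delta_y\sqrt y)$, and lift $(x,y)\in\mathcal T'$ to $(-\epsilon_x\sqrt x,-\delta_y\sqrt y)$. This pairs $A$ with $B$. The products are distinct provided that
$$\epsilon_x\delta_y\epsilon_{x'}\delta_{y'}=-\frac{\sqrt x\sqrt y}{\sqrt{x'}\sqrt{y'}}$$
whenever $(x,y)\in\mathcal T$, $(x',y')\in\mathcal T'$ and $xy=x'y'$.

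This is a linear system over $\mathbb F_2$, and each pair occurs in at most one equation. Suppose that the left sides of some equations multiply identically to 1. The sets $Z\subseteq\mathcal T$ and $Z'\subseteq\mathcal T'$ involved then have the same first coordinates and the same second coordinates. So the right sides multiply to $(-1)^{|Z|}$. Moreover $Z'=\{(-x,y):(x,y)\in Z\}$, so the first coordinates of $Z$ are closed under negation and $|Z|$ is even. Hence the system is consistent. ∎

## 3. Proof of Theorems 1.1–1.3

Until the proof of Theorem 1.1, $A=\{a_1,\dots,a_k\}$ and $B$ are $k$-sets of roots of unity with no transversal, and $k\ge3$. Put $E_i=e_i(A)$, with $E_i=0$ outside $0\le i\le k$. The pair $(A^{-1},B^{-1})$ also has no transversal, and $e_i(A^{-1})=E_{k-i}/E_k=\overline{E_i}$. We call this symmetry *reflection*.

Take a cyclotomic field containing $A\cup B$ and a discrete valuation $\nu$ on it above 2. Let $\mathcal O$ be its valuation ring, $\mathfrak m$ the maximal ideal, and $\mathbb F$ the algebraic closure of $\mathcal O/\mathfrak m$. Let $b$ be the reduction of $B$. Two roots of unity have the same reduction exactly when their ratio has 2-power order, so $o(b)=o(B)$.

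For $v=(v_0,\dots,v_{k-1})\in\mathbb Z^k$, put $\chi(v)=D_v(A)/\Delta(A)$. This is an integer polynomial in $E_1,\dots,E_k,E_k^{-1}$ of weight $\sum(v_i-i)$. It vanishes if $v$ has a repeated entry. If $v$ lists $\{z,\dots,z'+k\}\setminus H$, then the dual Jacobi–Trudi formula gives
$$\chi(v)=\pm E_k^{\,z}\det(E_{k-h+i})_{z\le i\le z',\ h\in H}.\tag{3.1}$$

Fix a multiset of $k$ letters. Each letter has an integer *shift*, an integer *lift* and a *block*. A block has as many variables as there are letters assigned to it. A *word* $w=w_0\cdots w_{k-1}$ is an ordering of the multiset. Define
$$v(w)_i=i+\operatorname{shift}(w_i),\qquad X_Y(w)=\big(i+\operatorname{lift}(w_i): w_i\text{ belongs to }Y\big).$$

**Lemma 3.1.** *Suppose that $\kappa\ne0$ and $\chi(v(w))/\kappa\in\mathcal O$ for every word $w$. Then*
$$R=\sum_w\Big(\frac{\chi(v(w))}\kappa\bmod\mathfrak m\Big)\prod_Y\frac{D_{X_Y(w)}(Y)}{\Delta(Y)}$$
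*is null.*

*Proof.* Number the letters, with shifts $m_1,\dots,m_k$ and lifts $t_1,\dots,t_k$. Let $y$ be any ordering of $B$. Since there is no transversal,
$$\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\prod_ia_{\pi(i)}^{m_i}\,\Delta(a_{\pi(1)}y_1,\dots,a_{\pi(k)}y_k)=0.$$
Expand the Vandermonde determinant and sum over $\pi$. This gives
$$\sum_\sigma\chi(v(w_\sigma))\prod_iy_i^{\sigma(i)}=0,\tag{3.2}$$
where $\sigma$ runs over the bijections $\{1,\dots,k\}\to[k]$ and $w_\sigma$ has letter $i$ in position $\sigma(i)$.

Multiply by $\prod y_i^{t_i}$ and sum over the permutations of the variables within blocks. Every word arises from equally many $\sigma$, and we divide by this number. It follows that
$$Q(y)=\sum_w\frac{\chi(v(w))}\kappa\prod_Y\operatorname{per}(y^x)_{y\in Y,\ x\in X_Y(w)}$$
vanishes at every ordering of $B$.

Let $M$ be an integer Laurent polynomial symmetric in each block. Multiply $QM$ by the monomial with exponents $[|Y|]$ on each block $Y$, antisymmetrize in all variables, and divide by $\Delta(y)$. The result has coefficients in $\mathcal O$. It vanishes at $B$, because $\Delta(B)\ne0$. Permanents reduce to determinants modulo $\mathfrak m$, so its reduction is $\langle RM\rangle$. Thus $\langle RM\rangle(b)=0$, and linearity extends this to all $M\in\mathcal R$. ∎

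We use letters $\mathsf S,\mathsf T,\mathsf U$ with shifts $0,1,2$ and lift $0$, belonging to the blocks $S,T,U$ respectively. For $l\ge1$ we also use a *special* letter $\mathsf L_l$ with shift $-l$, belonging to the block $S$. Its lift is 1 unless stated otherwise.

A word containing $\mathsf{TS}$ or $\mathsf{USS}$ contributes nothing to $R$, since $v(w)$ has a repeated entry. A word containing $\mathsf L_l\mathsf S$ contributes nothing, since $X_S(w)$ has a repeated entry. Consequently:

$(*)$ *In a contributing word, every $\mathsf S$ to the right of a special letter is immediately preceded by $\mathsf U$.*

*Proof of Theorem 1.2*(i). Use $k-i$ letters $\mathsf S$ and $i$ letters $\mathsf T$. The only word avoiding $\mathsf{TS}$ is $\mathsf S^{k-i}\mathsf T^i$, and it has $\chi=E_i$. If $E_i\ne0$, Lemma 3.1 shows that 1 is null, contrary to Theorem 2.1(i). ∎

Put $\nu_i=\nu(E_i)\in[0,\infty]$. Since $\nu_0=\nu_k=0$, we may read the subscripts of $\nu_i$ modulo $k$. Define
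$$\nu_n^*=\min\{\nu_{d_1}+\dots+\nu_{d_m}:\ m\ge0,\ 0<d_i<k,\ d_1+\dots+d_m\equiv n\!\!\pmod k\}.$$
This is finite when $\gamma(A)\mid n$. Every $\chi(v)$ of weight $n$ has valuation at least $\nu_n^*$.

Call a pair $(p,q)$ with $0<p\le q<k$ *critical* if $\nu_p+\nu_q=\nu^*_{p+q}<\infty$ and
$$\nu_{p-i}+\nu_{q+i}>\nu_p+\nu_q\qquad\text{for }1\le i\le\min(p,k-q).$$
Reflection takes a critical pair $(p,q)$ to the critical pair $(k-q,k-p)$.

**Lemma 3.2.** *Let $(p,q)$ be critical with $q-p\le k/2$. Then $k=2r$ is even, $p=q$, and*
$$\nu_{p+r-i}+\nu_{p+r+i}=2\nu_p\quad\text{for some }i\in\{0,1\}.\tag{3.3}$$
*If moreover $p\in\{k/4,3k/4\}$, then $k\le12$.*

*Proof.* Each multiset below has exactly $p$ letters $\mathsf U$ and total shift $p+q$. So Lemma 3.1 applies with $\kappa=E_pE_q$.

We first describe the contributing words for which $v(w)$ has no negative entry. For such a word, $v(w)$ lists $[k+2]\setminus\{h,h'\}$ with $h<h'$. Put $j=k+1-h'$. By (3.1),
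$$\chi(v(w))=\pm(E_jE_{p+q-j}-E_{j-1}E_{p+q-j+1}).$$
The entries $k+1,k,\dots,h'+1$ force, one after another, the last $j$ letters to be $\mathsf U$. Thus $j\le p$. By criticality, $\chi(v(w))/\kappa$ reduces to 0 if $j<p$ and to 1 if $j=p$.

Hence a contributing word of this kind ends in $\mathsf U^p$. As it avoids $\mathsf{TS}$ and $\mathsf L_l\mathsf S$, all its letters $\mathsf S$ come first. Reading from the left, the only unused value available to a special letter is the first position of the run of $\mathsf T$'s just before it. So each $\mathsf L_l$ is preceded by a run of exactly $l$ letters $\mathsf T$.

By reflection and Theorem 1.2(i), it suffices to consider the two cases $p<k/2<q$ and $q<\lfloor k/2\rfloor$.

Suppose that $p<k/2<q$. Use the letters of $\mathsf S^{k-q}\mathsf T^{q-p}\mathsf U^p$. This is the only contributing word, so 1 is null. That contradicts Theorem 2.1(ii).

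Suppose that $q<\lfloor k/2\rfloor$. Put $s=\lceil k/2\rceil-1$ and $l=\lfloor k/2\rfloor-q\ge1$, and use the letters of
$$\mathsf S^s\,\mathsf T^l\,\mathsf L_l\,\mathsf T^{q-p}\,\mathsf U^p.$$
This is the only contributing word with no negative entry in $v(w)$. Up to a unit it contributes $h_{l+1}(S)e_{q-p}(T)$, which is not null by Theorem 2.1(iii). Hence some contributing word has $\mathsf L_l$ in a position less than $l$.

By $(*)$, at least $s-p$ letters $\mathsf S$ precede $\mathsf L_l$ in that word. Now
$$s-p=l-1+(q-p)+\big(\lceil k/2\rceil-\lfloor k/2\rfloor\big).$$
So $k=2r$ and $p=q$. Furthermore, the word begins with $\mathsf S^{l-1}\mathsf L_l$, and every $\mathsf U$ in it is followed by $\mathsf S$. Therefore $v(w)$ lists $\{-1,\dots,k\}\setminus\{l-1,l\}$, and
$$\chi(v(w))=\pm E_k^{-1}(E_{p+r}^2-E_{p+r-1}E_{p+r+1}).$$
Both products have valuation at least $\nu^*_{2p}=2\nu_p$. Since the word contributes, (3.3) follows.

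Finally, suppose that $p=q=d$ and $k=4d$ with $d\ge4$. Use the letters of
$$\mathsf S^{2d-2}\,\mathsf T^{l_1}\mathsf L_{l_1}\,\mathsf T^{l_2}\mathsf L_{l_2}\,\mathsf U^d,\qquad l_1+l_2=d,\quad|l_1-l_2|\le1.$$
By $(*)$, at least $d-2\ge\max(l_1,l_2)$ letters precede the first special letter of a contributing word. So $v(w)$ has no negative entry, and the contributing words are exactly the one or two displayed. Up to a common unit, their sum is the element in Theorem 2.1(iv). This is a contradiction. ∎

**Lemma 3.3.** *Let $0<n\le k/2$ with $\gamma(A)\mid n$, and suppose that $E_i=0$ for $n<i<k-n$. Then either $E_n\ne0$, or $k$ is even, $\gamma(A)\mid k/2$, and there is a critical pair $(p,p)$ with $2p\equiv n\pmod k$.*

*Proof.* Call a list $d_1,\dots,d_m$ *optimal* if it attains $\nu_n^*$ and has the least possible length. If $m=1$, then $E_n\ne0$, so assume that $m\ge2$. Reflection replaces $n$ by $-n$, and we allow either sign below.

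Every entry $x$ of an optimal list satisfies $\min(x,k-x)\le n$. Any two entries $p\le q$ satisfy $\nu_p+\nu_q=\nu^*_{p+q}$. If they do not form a critical pair, they can be *widened* to some $p-i,q+i$ with $i\ge1$, giving another optimal list. When (3.3) holds, two entries $p,p$ can likewise be replaced by $p+r-i,p+r+i$ modulo $k$. No new entry is $0$ modulo $k$, because $m$ is minimal.

*Step 1. An optimal list of length two has equal entries.* Otherwise, widen it to a critical pair $p<q$. Lemma 3.2 gives $q-p>k/2$. So $p$ and $k-q$ both lie between 1 and $n$. Then $|p-(k-q)|<n$, and $p+q\not\equiv\pm n\pmod k$.

*Step 2. We have $m=2$.* Among all entries of all optimal lists, choose $p$ with $\min(p,k-p)$ least. By reflection, assume that $p<k/2$. In an optimal list containing $p$, this entry cannot be widened against any other entry $x$. Lemma 3.2 therefore gives
$$x=p\quad\text{or}\quad x>p+k/2.\tag{3.4}$$
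Choose an optimal list containing $p$ whose largest entry $q$ is as large as possible.

Suppose that a second entry $x$ exceeds $p+k/2$. Then $(x,q)$ is critical, so $k=2r$ and $x=q$. Replacing $q,q$ by means of (3.3) produces an entry $q-r+i$ with $p<q-r+i\le r$. This contradicts (3.4).

Suppose that $p$ occurs three times. Then $(p,p)$ is critical. Replacing two copies produces the entry $p+r-i$, which again contradicts (3.4).

So if $m\ge3$, the list is $p,p,k-p'$ with $p\le p'\le n$. We have $-n<2p-p'\le n$ and $2p-p'\equiv\pm n\pmod k$. This forces $p=p'=n$. But then the single entry $p$ is a shorter list with the same sum modulo $k$ and no greater valuation, which is impossible.

By Steps 1 and 2, an optimal list is $p,p$, and this pair is critical. Lemma 3.2 gives $k=2r$ and an optimal list $p+r-i,p+r+i$. Step 1 forces $i=0$. Thus $\gamma(A)$ divides both $p$ and $p+r$, and so it divides $r$. ∎

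*Proof of Theorem 1.2*(ii). Suppose that $k/\gamma$ is odd. The assertion is trivial if $\gamma=k$. Otherwise it follows from Lemma 3.3 with $n=(k-\gamma)/2$.

Now suppose that $k=2r$ and $\gamma\mid r$. Since $E_r=0$, Lemma 3.3 with $n=r$ gives a critical pair $(p,p)$ with $p\in\{k/4,3k/4\}$. Hence $\gamma\mid k/4$, and $k\in\{4,8,12\}$ by Lemma 3.2.

It remains to exclude $\gamma=1$. In that case Lemma 3.3, applied to the odd number $n=r-1$, gives $E_{r-1}\ne0$. For the letters of $\mathsf S^{r+1}\mathsf T^{r-1}$, identity (3.2) reads
$$E_{r-1}V(S)V(T)\prod_{y\in T}y^{r+1}=0.$$
This holds for every partition $B=S\sqcup T$ with $|S|=r+1$, contrary to Lemma 2.1. ∎

*Proof of Theorem 1.3.* Assume that there is no transversal, and write $k=2r$. We first show that in all three cases $b=(c,c)$ after reordering, and that for some $l$ with $0<l<r$,
$$E_{r-l}\ne0,\qquad E_i=0\quad(r-l<i\le r).\tag{3.5}$$

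In case (i), write $\gamma(A)=2l$ and $\gamma(B)=2l'$, and assume by symmetry that $l\le l'$. The numbers $l,l'$ are odd and coprime, so $l<r$. Theorem 1.2(ii) gives (3.5). In case (ii), $E_4=0$ and $|E_2|=|E_6|$, so (3.5) holds with $l=2$. In both cases $B=-B$, and hence $b=(c,c)$.

In case (iii), Theorem 1.2(ii) gives (3.5) with $l=2$. The number $o(B)$ is even, and it is divisible by 3 because $\mu_3B=B$. Theorem 1.2(i) gives $o(B)<4$, so $o(B)=0$.

Now use $r-1$ letters $\mathsf S$, $r$ letters $\mathsf T$, and one letter $\mathsf L_l$ with lift $t\in\{0,1,2\}$. The words avoiding $\mathsf{TS}$ are
$$w(u,x)=\mathsf S^u\,\mathsf T^x\,\mathsf L_l\,\mathsf S^{r-1-u}\,\mathsf T^{r-x}.$$
The entries of $v(w(u,x))$ are $z=u+x-l$ and the elements of $[k+1]\setminus\{u,r+x\}$.

If $z\ge0$, these entries are distinct only for $x=l$, and then $\chi=\pm E_{r-l}$. If $z<0$, apply (3.1) with $z'=0$. The column $h=r+x$ consists of $E_{r-l+u},\dots,E_{r-x}$, so it vanishes unless $u=0$. For $u=0$ only its first entry is nonzero, and the complementary minor is triangular with diagonal $E_k$. Thus $\chi=\pm E_{r-l}$ for the words
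$$w(u,l)\quad(0\le u<r)\qquad\text{and}\qquad w(0,x)\quad(0\le x<l),$$
and $\chi=0$ for all other words.

Lemma 3.1 with $\kappa=E_{r-l}$ gives a null element for each $t$. Let $\rho_t$ be its restriction to $S=T=(z_1,\dots,z_r)$. For $t\ge1$, a word drops out when at least $t$ letters $\mathsf S$ follow $\mathsf L_l$. Discarding powers of $e_r$, we obtain
$$\rho_1=h_{l+1}e_{r-l},$$
$$\rho_2=e_rh_{l+2}e_{r-l}+(h_{l+1}^2+h_lh_{l+2})(e_{r-l}^2+e_{r-l-1}e_{r-l+1}).$$
Theorem 2.2 applies to each $\rho_t$. We shall also use the following identities in characteristic 2:
$$z_i\partial_ie_m=\sum_{j\ge0}z_i^{-j}e_{m+j},\qquad z_i\partial_ih_m=\sum_{j=1}^mz_i^jh_{m-j}.\tag{3.6}$$

*Case* (i). Call an index $i$ *odd-valued* if $c_i$ has odd multiplicity in $c$. Since $r$ is odd, the number of distinct such values is odd. We claim that
$$e_j(c)=e_{r-j}(c)=0\qquad(1\le j\le l+1).\tag{3.7}$$
If $l<l'$, this holds because $l'\ge l+2$, $l'\mid r$, and $c$ is invariant under the $l'$th roots of unity.

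Otherwise $l=l'=1$ and $\rho_1=h_2e_{r-1}$. Theorem 2.2(i) with $M=e_{r-1}e_r$ gives $e_{r-1}(c)^2e_1(c)^2=0$. Fix an odd-valued index $i$. If $e_{r-1}(c)\ne0$, then $e_1(c)=0$, and $\rho_1(c)=0$ gives $h_2(c)=0$. But then $\partial_i\rho_1(c)=c_ie_{r-1}(c)\ne0$, a contradiction.

So $e_{r-1}(c)=0$. Now $0=\partial_i\rho_1(c)=h_2(c)e_r(c)c_i^{-2}$ gives $h_2(c)=0$. Reflection gives $e_1(c)=h_2(c^{-1})=0$. Since $h_2=e_1^2+e_2$, this proves (3.7).

By (3.7) we also have $h_1(c)=\dots=h_{l+1}(c)=0$. Hence the second summand of $\rho_2$ vanishes at $c$ to order at least 2, and to order at least 3 if $h_{l+2}(c)=0$. By (3.6),
$$c_i\partial_ie_{r-l}(c)=c_i^{-l}e_r(c),\qquad c_i\partial_ih_{l+2}(c)=c_i^{l+2}.$$
For an odd-valued index $i$, the equation $\partial_i\rho_2(c)=0$ therefore gives $h_{l+2}(c)=0$. For odd-valued $i,j$ with $c_i\ne c_j$, the equation $\partial_i\partial_j\rho_2(c)=0$ then gives
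$$c_i^{-l}c_j^{l+2}+c_j^{-l}c_i^{l+2}=0.$$
Thus all values of odd multiplicity have the same $(l+1)$st power. There is an odd number of them, so $\sum_ic_i^{l+1}\ne0$. This contradicts (3.7) and Newton's identities.

*Cases* (ii) *and* (iii). We claim that $\prod(X-c_i)=X^r-\omega$ for some $\omega\ne0$. In case (iii), $\prod(X-b_i)$ is a polynomial in both $X^2$ and $X^3$. Its middle coefficient vanishes by Theorem 1.2(i), applied to $B$. The claim follows.

In case (ii), $e_4(B)=0$ gives $e_2(c)=0$. The coefficient of $z_1^3z_2z_3z_4$ in $h_3e_2e_1$ is 15, so $\partial_1\partial_2\partial_3\partial_4(\rho_1e_1)=e_1^2$. Hence $e_1(c)=0$, and reflection gives $e_3(c)=0$. This proves the claim.

The value of $D_Z/\Delta$ at $c$ is the determinant of the coordinates of the powers $X^j$, $j\in Z$, modulo $X^r-\omega$. It equals $\omega^{\sum_{j\in Z}\lfloor j/r\rfloor}$ if $Z$ is a complete residue system modulo $r$, and it is 0 otherwise. In $w(u,2)$ with $0<u<r$, the positions of $\mathsf T$ do not form a complete residue system. Each of $w(0,0),w(0,1),w(0,2)$ contributes $\omega^r$. So $\rho_0(c)=3\omega^r\ne0$, contrary to Theorem 2.2(ii). ∎

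*Proof of Theorem 1.1.* Call $(A,B)$ *exceptional* if $k$ is even and both sets are cosets of a subgroup of order $k$. By Example 1.1(i), it remains to show that every nonexceptional pair has a transversal.

The subgroup generated by $A\cup B$ has the form $\mathbb Z/h\mathbb Z\oplus\mathbb Z^m$. For a sufficiently large prime $p>hk$, there is a homomorphism $\mathbb Z^m\to\mathbb Z/p\mathbb Z$ that kills none of the nonzero $\mathbb Z^m$-components of elements of $A-A$ or $B-B$. The induced map to the cyclic group $\mathbb Z/h\mathbb Z\oplus\mathbb Z/p\mathbb Z$ is injective on $A$ and on $B$. It takes a nonexceptional pair to a nonexceptional pair, since a subgroup of order $k$ lies in the first summand. A transversal of the image gives a transversal of $(A,B)$. We may therefore assume that $A$ and $B$ consist of roots of unity.

Take a nonexceptional pair without a transversal, with $k$ least. The cases $k\le2$ are immediate, so $k\ge3$. Put $\gamma=\gamma(A)$ and $\gamma'=\gamma(B)$. If a prime $p$ divides both, then $(A^p,B^p)$ is nonexceptional and smaller, so it has a transversal. By Lemma 2.2, $\gcd(\gamma,\gamma')$ has no odd prime factor and is not divisible by 4. Hence
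$$\gcd(\gamma,\gamma')\le2.\tag{3.8}$$

Suppose that $k$ is odd, and assume that $\gamma\le\gamma'$. Then $\gamma<k$ by (3.8). The number $o(B)$ is odd and divisible by $\gamma'$, so $o(B)\ge\gamma$. Theorem 1.2(i) gives $e_{(k-\gamma)/2}(A)=0$, which contradicts Theorem 1.2(ii).

Suppose that $k$ is even and that $k/\gamma$ and $k/\gamma'$ are both odd. Then (3.8) gives $k\equiv2\pmod4$ and $\gcd(\gamma,\gamma')=2$. This contradicts Theorem 1.3(i).

Theorem 1.2(ii), applied to both sets, leaves two possibilities. In the first, $k=8$, one period is 2, and the other is 2 or 8. In the second, $k=12$, one period is 3, and by (3.8) the other is 4. Parts (ii) and (iii) of Theorem 1.3 exclude both. ∎
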